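\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{Gorenstein clusters and jet ampleness on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fa$ be an integrally closed ideal of finite colength on an arbitrary variety. We prove that the largest degree of a Gorenstein subscheme of $V(\fa)$ equals the least sum of the colengths of two ideals whose product lies in $\fa$. For the $k$-jets at a rational surface singularity of multiplicity $e$ this degree is $k+1+e\lfloor k^2/4\rfloor$, which answers a question of Langer. At any point of multiplicity $e$ on an $n$-fold it is asymptotic to $ek^n/(2^{n-1}n!)$. This gives the optimal comparison between higher order very ampleness and generation of jets for linear systems.
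\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety over an algebraically closed field $\kk$ of any characteristic, $L$ a line bundle and $V\subset H^0(L)$ a subspace. A cluster is a finite subscheme $\zeta\subset X$, and $V$ separates $\zeta$ if $V\to H^0(L|_\zeta)$ is surjective. One calls $V$ $k$-very ample if it separates all clusters of degree at most $k+1$. It generates $k$-jets at $x$ if it separates the cluster defined by $m_x^{k+1}$. It is $k$-jet ample if it separates the clusters defined by $m_{x_1}^{k_1}\cdots m_{x_r}^{k_r}$ whenever $\sum k_i=k+1$.

A cluster is separated as soon as all its Gorenstein subclusters are. The passage from very ampleness to jets is therefore governed by the numbers
\[
l(\fa)=\max\{\deg\zeta:\ \zeta\text{ is Gorenstein and }\fa\subset I_\zeta\},\qquad l_k(X,x)=l(m_x^{k+1}).
\]
They also bound the degree of the clusters occurring in Reider type criteria for jets.

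A first comparison of the two notions is due to Beltrametti and Sommese \cite{BS}. Langer \cite{La} found $l_k=\lfloor (k+2)^2/4\rfloor$ at a smooth point of a surface. He asked whether his comparison theorem extends to higher dimension, and what $l_k$ is at a rational surface singularity. At smooth points of any dimension $l_k$ can be read off from the theory of compressed algebras \cite{Ia}. That theory works with homogeneous forms, whereas the tangent cone of a singular point may be reducible and non-reduced.

Our purpose is to determine $l(\fa)$ with no assumption on the dimension or on the singularities. Writing $\ell(I)$ for the colength of $I$, we show that
\[
l(\fa)=\min\{\ell(I)+\ell(J):\ IJ\subset\fa\}
\]
for every integrally closed ideal $\fa$ of finite colength. This settles the local part of the problem studied in \cite{La}. We do not settle the global part. In particular we obtain no Reider type criterion in dimension at least $3$, and nothing on Fujita's very ampleness conjecture, which remains open after the recent work on freeness \cite{Ha,OA}.

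Section 1 collects the tools. Section 2 contains the formula above and its evaluation, exact at rational surface singularities and asymptotic at arbitrary points. In Section 3 we deduce the comparison theorem and show that it is optimal. In Section 4 we compute the number of conditions that general Gorenstein clusters impose on any linear system, and we show that the formula can fail if $\fa$ is not integrally closed.

\section{Preliminaries}

\begin{para}
Varieties are integral, projective and of positive dimension. All ideals of $\cO_X$ considered below have finite colength $\ell(I)=\dim\cO_X/I$. The unit ideal is allowed, and $\cO_X/I$ is regarded as a finite dimensional $\kk$-algebra. An ideal is called \emph{complete} if it is integrally closed. When a line bundle is restricted to a cluster, we fix a trivialization near the support.
\end{para}

The first lemma is the usual description of Gorenstein quotients by inverse systems. For its last assertion compare \cite{BB}.

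\begin{lemma}\label{dual}
Let $A=\cO_X/\fa$ and $\lambda\in A^*$. The ideal $\{f\in A:\lambda(fA)=0\}$ defines a Gorenstein cluster $\zeta_\lambda$, whose degree is the rank of the form $(f,g)\mapsto\lambda(fg)$ on $A$. Every Gorenstein subscheme of $\operatorname{Spec}A$ is of this form. If $\lambda\ne0$ vanishes on the image of $V$, then $V$ does not separate $\zeta_\lambda$.
\end{lemma}

\begin{proof}
A finite algebra $G$ is Gorenstein if and only if $G^*\simeq G$ as $G$-modules, that is, if and only if $\lambda(fg)$ is a nondegenerate form for some $\lambda\in G^*$. This gives the first two assertions. For the last one, $\lambda$ descends to a nonzero functional on $\cO_{\zeta_\lambda}$ which kills the image of $V$.
\end{proof}

Completeness enters the main theorem only through the following form of the valuative criterion.

\begin{lemma}\label{arcs}
If $\fa\ne\cO_X$ is complete, then $\cO_X/\fa$ is a subalgebra of a finite product of algebras $\kk[z]/(z^N)$.
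\end{lemma}

\begin{proof}
Work on an affine open set containing $V(\fa)$. Let $Y$ be the normalized blow-up of $\fa$, and write $\fa\cO_Y=\cO_Y(-F)$. A regular function $f$ belongs to $\overline{\fa}=\fa$ exactly when its divisor on $Y$ is at least $F$. So for $f\notin\fa$ there is a component $E$ of $F$ with $\ord_Ef<N:=\ord_EF$.

Choose a point of $E$ at which $Y$ and $E$ are smooth and which lies on no other component of $F$ or of the divisor of $f$. Take a formal arc through this point transversal to $E$. Along the arc $\fa$ has order $N$ and $f$ has smaller order. We obtain a homomorphism $\cO_X/\fa\to\kk[z]/(z^N)$ which does not kill $f$. As $\cO_X/\fa$ has finite dimension, finitely many of these homomorphisms have zero common kernel.
\end{proof}

\begin{para}\label{rat}
Let $x$ be a rational singular point of a surface, $\pi\colon Y\to X$ its minimal resolution and $Z$ the fundamental cycle. For an integral exceptional cycle $C$, not necessarily effective, put $\chi(C)=-C(C+K_Y)/2$. This is an integer, and $\chi(C+D)=\chi(C)+\chi(D)-CD$. We need the following results of Artin \cite{Ar} and Lipman \cite{Li}.
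\begin{enumerate}
\item $\chi(C)\ge1$ for $C>0$. Moreover $\chi(Z)=1$, and $e=-Z^2$ is the multiplicity of $x$.
\item $m_x^j=\pi_*\cO_Y(-jZ)$ for all $j\geq 0$. In particular $m_x^j$ is complete.
\item If $CE\le0$ for all exceptional curves $E$, then $\pi_*\cO_Y(-C)$ has colength $\chi(C)$.
\end{enumerate}
Thus $\ell(m_x^j)=\chi(jZ)=j+ej(j-1)/2$.
\end{para}

\begin{para}\label{vol}
Let $x$ be any point of an $n$-dimensional variety. If $I_1,I_2,\dots$ are $m_x$-primary ideals with $I_pI_q\subset I_{p+q}$, then the limits
\[
\lim_{p\to\infty} n!\,\ell(I_p)/p^n\qquad\text{and}\qquad\lim_{p\to\infty} e(I_p)/p^n
\]
exist and coincide \cite{Cu}. Here $e(\cdot)$ is the Hilbert--Samuel multiplicity. For $m_x$-primary ideals it satisfies the Teissier--Rees--Sharp inequality $e(IJ)^{1/n}\le e(I)^{1/n}+e(J)^{1/n}$ \cite{RS}.
\end{para}

\section{Main theorems}

We prove a more general statement, which involves two subspaces and several functionals.

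\begin{theorem}\label{main}
Let $\fa$ be a complete ideal, $U$ and $W$ linear subspaces of $A=\cO_X/\fa$, and $t\ge1$ an integer. For $\lambda=(\lambda_1,\dots,\lambda_t)\in(A^*)^t$ consider the linear map
\[
\Phi_\lambda\colon U\to (W^*)^t,\qquad u\mapsto\bigl(w\mapsto\lambda_i(uw)\bigr)_{i=1}^t .
\]
For general $\lambda$ we have
\[
\rk\Phi_\lambda=\min\Bigl\{\dim\frac{U}{U\cap I}+t\dim\frac{W}{W\cap J}\Bigr\},
\]
where $(I,J)$ runs over the pairs of ideals of $A$ with $IJ=0$.
\end{theorem}

\begin{proof}
If $IJ=0$, then $\Phi_\lambda$ sends $U\cap I$ into $((W/(W\cap J))^*)^t$. This gives the inequality $\le$ for every $\lambda$.

For the opposite inequality we may assume $A\ne0$. Embed $A$ in $B=\prod_j\kk[z]/(z^{N_j})$ by Lemma \ref{arcs}. Functionals on $B$ restrict to $A$. Ideals of $B$ with zero product contract to ideals of $A$ with zero product, and their intersections with $U$ and $W$ do not change. So it is enough to find $\lambda\in(B^*)^t$ and ideals $I,J$ of $B$ with $IJ=0$ for which equality holds. The algebra $B$ has two advantages: it is Gorenstein, and it has only finitely many ideals.

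Let $\Omega\subset(B^*)^t$ be the dense open set on which $\rk\Phi_\lambda$ is maximal and all the forms $\lambda_i(fg)$ are nondegenerate on $B$. The kernels $K_\lambda=\ker\Phi_\lambda$ form a subbundle $\mathcal K$ of $U\otimes\cO_\Omega$. Since $\Omega$ is irreducible and $B$ has finitely many ideals, there is an ideal $I$ such that
\[
S=\{\lambda\in\Omega:\ B\cdot K_\lambda=I\}
\]
is Zariski dense. As $\Omega$ is reduced, it follows that
\[
\mathcal K\subset(U\cap I)\otimes\cO_\Omega. \tag{$*$}
\]
Fix $\lambda\in S$. Let $J$ be the annihilator of $I$ in $B$, and put $T=(W/(W\cap J))^*\subset W^*$. We claim that $\Phi_\lambda(U\cap I)=T^t$. The inclusion $\subset$ was noted above.

Take an index $i$ and elements $b\in B$, $u\in K_\lambda$. For $s\in\kk$ let $\lambda(s)$ be obtained from $\lambda$ by replacing $\lambda_i$ with $f\mapsto\lambda_i((1+sb)f)$. Then $\lambda(s)\in\Omega$ for $s$ in a neighbourhood of $0$. Near $0$ the vector $u$ extends to a regular section $u(s)\in K_{\lambda(s)}$. By $(*)$ this section takes values in the fixed space $U\cap I$, so its derivative $u'$ at $0$ lies in $U\cap I$. Differentiating $\Phi_{\lambda(s)}(u(s))=0$ we get
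\[
\lambda_i(u'w)=-\lambda_i(buw),\qquad \lambda_j(u'w)=0\quad(j\ne i)
\]
for all $w\in W$. The products $bu$ span $I$, because $\lambda\in S$. Hence for every $f\in I$ the space $\Phi_\lambda(U\cap I)$ contains the vector with the functional $w\mapsto\lambda_i(fw)$ in the $i$-th place and zeros elsewhere.

Since $I$ is an ideal and the form $\lambda_i(fg)$ is nondegenerate, the orthogonal complement of $I$ is $J$. So this form identifies $I$ with $(B/J)^*$, which surjects onto $T$. This proves the claim.

Finally $K_\lambda\subset U\cap I$, so $\dim(U\cap I)-\dim K_\lambda=t\dim T$ and
\[
\rk\Phi_\lambda=\dim U-\dim K_\lambda=\dim U/(U\cap I)+t\dim T. \qedhere
\]
\end{proof}

Taking $U=W=A$ and $t=1$ and using Lemma \ref{dual}, we get the formula of the introduction. Replacing $I$ and $J$ by $I+\fa$ and $J+\fa$ does not increase their colengths, so we need not require them to contain $\fa$.

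\begin{corollary}\label{cut}
For every ideal $\fa$ we have
\[
l(\fa)\le\min\{\ell(I)+\ell(J):\ IJ\subset\fa\}.
\]
If $\fa$ is complete then equality holds.
\end{corollary}

\noindent\emph{Remarks.}

(1) When $\fa$ is radical, Theorem \ref{main} with $t=1$ is Edmonds' intersection theorem for two linear matroids; see \cite{Ed,Lo}. In general it says that the commutative and the non-commutative rank \cite{FR} of the space of maps $\Phi_\lambda$ agree. Perturbing a matrix of maximal rank is a standard device in that subject, and the space $B\cdot K_\lambda$ is analogous to a step of the Wong sequences of \cite{IKQS}. The additional point here is $(*)$: the kernel moves with $\lambda$, but the ideal it generates cannot.

(2) For every point $x$ the pair $I=m_x^j$, $J=m_x^{k+1-j}$ gives
\[
l_k(X,x)\le\ell\bigl(m_x^{\lfloor (k+1)/2\rfloor}\bigr)+\ell\bigl(m_x^{\lceil (k+1)/2\rceil}\bigr). \tag{$**$}
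\]
This is the bound used for the cactus rank in \cite{BR}. At a smooth point, $IJ\subset m_x^{k+1}$ forces $I\subset m_x^j$ and $J\subset m_x^{k+1-j}$ for some $0\le j\le k+1$. As $\ell(m_x^j)$ is convex in $j$, equality holds in $(**)$. In dimension $n$ we recover the length of a compressed Gorenstein algebra \cite{Ia}:
\[
l_{n,k}=\binom{n+\lfloor k/2\rfloor}{n}+\binom{n+\lfloor (k-1)/2\rfloor}{n}.
\]

At a singular point many other pairs $(I,J)$ compete. For rational surface singularities none of them does better.

\begin{theorem}\label{rational}
If $x$ is a rational surface singularity of multiplicity $e$, then for all $k\ge0$
\[
l_k(X,x)=k+1+e\left\lfloor\frac{k^2}{4}\right\rfloor .
\]
\end{theorem}

\begin{proof}
We keep the notation of \ref{rat}. First we check that $\chi(P)\ge1$ for every nonzero integral cycle $P$. Write $P=P_+-P_-$ with $P_\pm$ effective and without common components. Then
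\[
\chi(P)=\chi(P_+)+\chi(-P_-)+P_+P_-,\qquad P_+P_-\ge0 .
\]
If $P_+\ne0$ then $\chi(P_+)\ge1$ by \ref{rat}(1). If $P_-\ne0$ then $\chi(-P_-)=(-P_-^2+K_YP_-)/2>0$, since the resolution is minimal.

Write $k+1=2j+s$ with $s\in\{0,1\}$. The right hand side of $(**)$ is
\[
\chi(jZ)+\chi((j+s)Z)=2\chi(jZ)+s+sje=k+1+e\lfloor k^2/4\rfloor .
\]
Since $m_x^{k+1}$ is complete, by Corollary \ref{cut} it remains to show that $\ell(I)+\ell(J)\ge 2\chi(jZ)+s+sje$ whenever $IJ\subset m_x^{k+1}$.

Put $C=\sum_E\ord_E(I)E$ and $D=\sum_E\ord_E(J)E$, the sums being over the exceptional curves. Then $C+D\ge(k+1)Z$. The cycle $C$ is the exceptional part of the divisor of a general linear combination of local generators of $I$ at $x$, so $CE\le0$ for all $E$. As $I\subset\pi_*\cO_Y(-C)$, we get $\ell(I)\ge\chi(C)$ from \ref{rat}(3). Likewise $\ell(J)\ge\chi(D)$.

Now write $C=jZ+P$ and $D=jZ+Q$, so that $P+Q\ge sZ$. We have
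\[
\chi(C)+\chi(D)=2\chi(jZ)+\chi(P)+\chi(Q)-jZ(P+Q).
\]
Since $ZE\le0$ for all $E$, we have $-Z(P+Q)\ge-sZ^2=se$. Moreover $\chi(P)+\chi(Q)\ge s$ by the first paragraph, because $P$ and $Q$ cannot both vanish when $s=1$. This is the required inequality.
\end{proof}

So the answer does not depend on the resolution graph beyond the multiplicity. At every Du Val point $l_k=\lceil(k+1)^2/2\rceil$, and setting $e=1$ gives back $\lfloor(k+2)^2/4\rfloor$. To first order the multiplicity is the only relevant invariant at any singularity.

\begin{theorem}\label{asymptotic}
Let $x$ be a point of multiplicity $e$ on a variety $X$ of dimension $n$. Then
\[
\lim_{k\to\infty}\frac{l_k(X,x)}{k^n}=\frac{e}{2^{n-1}n!}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from $(**)$.

Let $v_1,\dots,v_r$ be the Rees valuations of $m_x$, normalized by $v_i(m_x)=1$. For $a\in\mathbb R^r_{\ge0}$ let $I(a)$ be the ideal defined by the conditions $v_i(f)\ge a_i$ for all $i$. It is $m_x$-primary if $a\neq0$, and $I(p,\dots,p)=\overline{m_x^p}$. By \ref{vol} the limit
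\[
\varphi(a)=\lim_{p\to\infty}n!\,\ell(I(pa))/p^n
\]
exists, and for $a\ne0$ it can be computed with multiplicities. The function $\varphi$ is nondecreasing in each variable, and $\varphi(c,\dots,c)=c^ne$. From $I(pa)I(pb)\subset I(pa+pb)$ and the Teissier--Rees--Sharp inequality we get $\varphi(a+b)^{1/n}\le\varphi(a)^{1/n}+\varphi(b)^{1/n}$. Hence
\[
\varphi(a)+\varphi(b)\ge2^{1-n}\varphi(a+b).
\]

Fix an integer $N>2$. For each $k\geq1$, Corollary \ref{cut} provides ideals $I,J$ with $IJ\subset\overline{m_x^{k+1}}$ and
\[
l_k(X,x)\ge l\bigl(\overline{m_x^{k+1}}\bigr)=\ell(I)+\ell(J).
\]
Let $a_i$ be the largest element of $\{0,1/N,2/N,\dots,1\}$ not exceeding $v_i(I)/k$, and define $b_i$ in the same way from $J$. Then $I\subset I(ka)$ and $J\subset I(kb)$. Since $v_i(I)+v_i(J)\ge k+1$, we have $a_i+b_i\ge1-2/N$ for all $i$. The pair $(a,b)$ depends on $k$, but it ranges over a finite set. Therefore
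\[
\frac{n!\,l_k(X,x)}{k^n}\ge\varphi(a)+\varphi(b)-o(1)\ge2^{1-n}\Bigl(1-\frac2N\Bigr)^ne-o(1)
\]
as $k\to\infty$. Letting $N\to\infty$ finishes the proof.
\end{proof}

\section{Comparison with higher order very ampleness}

\begin{theorem}\label{comparison}
Let $\fa\ne\cO_X$ be an ideal and put $l=l(\fa)$.
\begin{enumerate}
\item Every $(l-1)$-very ample linear system separates $V(\fa)$.
\item Some linear system on $X$ separates all clusters of degree less than $l$, but does not separate $V(\fa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V\to A=\cO_X/\fa$ is not surjective, a nonzero $\lambda\in A^*$ kills its image. By Lemma \ref{dual}, $V$ does not separate $\zeta_\lambda$, and $\deg\zeta_\lambda\le l$. This proves (1).

For (2) choose $\lambda\in A^*$ with $\deg\zeta_\lambda=l$. Let $L$ be the $(\ell(\fa)+l)$-th power of a very ample line bundle, so that $H^0(L)$ separates all clusters of degree at most $\ell(\fa)+l$. Let $V$ be the kernel of the composite $H^0(L)\to A\xrightarrow{\lambda}\kk$. Clearly $V$ does not separate $V(\fa)$.

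Suppose that $V$ does not separate a cluster $\eta$ of degree less than $l$. Then a nonzero functional $\mu$ on $\cO_\eta$ kills $V$. Both $\mu$ and $\lambda$ are nonzero on $H^0(L)$ and vanish on the hyperplane $V$, so they are proportional there. Since $H^0(L)$ surjects onto $\cO_X/(\fa\cap I_\eta)$, they are proportional on this algebra too. Thus $\lambda$ vanishes on the ideal $I_\eta$, which means that $\zeta_\lambda\subset\eta$. This contradicts $\deg\eta<l$.
\end{proof}

\begin{corollary}\label{jets}
Let $V$ be a linear system on $X$ and $k\ge1$.
\begin{enumerate}
\item Suppose that $X$ is a surface with at most rational singularities, and let $e$ be the largest multiplicity of a point of $X$. If $V$ is $(k+e\lfloor k^2/4\rfloor)$-very ample, then it is $k$-jet ample.
\item Suppose that $X$ is smooth of dimension $n$. If $V$ is $(l_{n,k}-1)$-very ample, then it is $k$-jet ample.
\end{enumerate}
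On every such $X$ and for every $k$, the order of very ampleness cannot be lowered.
\end{corollary}

\begin{proof}
Let $x$ be a point of largest multiplicity. Put $g(0)=0$ and $g(p)=l_{p-1}(X,x)$ for $p\ge1$. In both cases equality holds in $(**)$, so
\[
g(p+1)-g(p)=\dim m_x^{\lfloor p/2\rfloor}/m_x^{\lfloor p/2\rfloor+1}.
\]
This is nondecreasing in $p$, so $g$ is convex and hence superadditive. For distinct points $x_i$ and positive integers with $\sum k_i=k+1$ we get
\[
l(m_{x_1}^{k_1}\cdots m_{x_r}^{k_r})=\sum l_{k_i-1}(X,x_i)\le\sum g(k_i)\le g(k+1)=l_k(X,x).
\]
Both implications now follow from Theorem \ref{comparison}(1). Their optimality follows from Theorem \ref{comparison}(2) applied to $m_x^{k+1}$.
\end{proof}

\noindent\emph{Remarks.}

(1) Part (2) of the corollary is the higher dimensional form of \cite[Theorem 2.2]{La}. It can also be assembled from \cite{Ia} and \cite{BB}, and we include it for completeness.

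(2) Optimality refers to linear systems which need not be complete.

(3) The Reider type criterion \cite[Theorem 3.1$'$]{La} at a rational singularity involves the degree of a Gorenstein cluster $\zeta$ with $m_x^{k+1}\subset I_\zeta$. The estimate recorded there is $\deg\zeta\le(k+1)(ek+2)/2$. Theorem \ref{rational} gives the exact local bound, which for large $k$ is half as big.

\section{Further remarks on Gorenstein clusters}

Applied to a proper subspace $U$, Theorem \ref{main} reduces interpolation on general Gorenstein clusters to interpolation on fat points. Let $h_V(I)$ denote the rank of the restriction map $V\to H^0(L\otimes\cO_X/I)$.

\begin{proposition}\label{interpolation}
Let $V$ be any linear system on an $n$-dimensional variety $X$. Let $x_1,\dots,x_r$ be distinct smooth points and $\fa=\prod m_{x_i}^{k_i+1}$. Then for general $\lambda\in(\cO_X/\fa)^*$ the cluster $\zeta_\lambda$ imposes exactly
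\[
\min_{0\le j_i\le k_i+1}\Bigl\{h_V\Bigl(\prod_i m_{x_i}^{j_i}\Bigr)+\sum_i\binom{n+k_i-j_i}{n}\Bigr\}
\]
conditions on $V$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{main} with $t=1$, $W=\cO_X/\fa$ and $U$ the image of $V$. The rank of $\Phi_\lambda$ is the number of conditions imposed by $\zeta_\lambda$. So this number is the minimum of $h_V(I)+\ell(J)$ over the pairs with $IJ\subset\fa$. For such a pair there are $j_i$ with $I\subset\prod m_{x_i}^{j_i}$ and $J\subset\prod m_{x_i}^{k_i+1-j_i}$. Passing to these larger ideals does not increase the sum.
\end{proof}

The points here are arbitrary; only $\lambda$ is general.

\begin{corollary}
Let $x$ be a smooth point of an $n$-fold, and suppose that $\binom{n+s}{n}\ge l_{n,k}$. If $V$ generates $s$-jets at $x$, then it separates $\zeta_\lambda$ for general $\lambda\in(\cO_X/m_x^{k+1})^*$.
\end{corollary}

\begin{proof}
We have $\deg\zeta_\lambda=l_{n,k}$. In Proposition \ref{interpolation} the term with $j\le s+1$ equals $\ell(m_x^j)+\ell(m_x^{k+1-j})\ge l_{n,k}$. The term with $j>s+1$ is at least $h_V(m_x^{s+1})=\binom{n+s}{n}\ge l_{n,k}$.
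\end{proof}

The forms of degree $s$ on $\mathbb P^n$ show that the numerical hypothesis is necessary. For large $k$ it holds with $s\sim 2^{1/n}k/2$. Thus the general Gorenstein cluster in the $k$-th neighbourhood of $x$ is much easier to separate than all of them, which by Lemma \ref{dual} requires $k$-jets.

\begin{example}
\emph{An ideal for which the inequality of Corollary \ref{cut} is strict.}

We use the familiar space of skew-symmetric $3\times3$ matrices, whose commutative and non-commutative ranks differ (see \cite{FR}). Let
\[
A=\kk[x_1,x_2,x_3,y_1,y_2,y_3]/(x_ix_j,\ y_iy_j,\ x_iy_i,\ x_iy_j+x_jy_i),
\]
with maximal ideal $m$. Then $m/m^2=\kk^3\oplus\kk^3$, $m^2=\bigwedge^2\kk^3$ and $m^3=0$. The multiplication is $(a,b)(a',b')=a\wedge b'+a'\wedge b$. An alternating form on $\kk^3$ has rank at most $2$. So every form $\lambda(fg)$ has rank at most $4$ on $m$, and at most $6$ on $A$. Hence every Gorenstein quotient of $A$ has length at most $6$.

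Now let $IJ=0$ in $A$. If one of the ideals is $A$, then $\ell(I)+\ell(J)=10$. Otherwise let $I_1,J_1$ be their images in $m/m^2$, so that
\[
\ell(I)+\ell(J)\ge14-\dim I_1-\dim J_1 .
\]
Multiplication by a nonzero $(a,b)$, as a map $m/m^2\to m^2$, has rank $3$ if $a$ and $b$ are independent and rank $2$ otherwise. So $\dim I_1+\dim J_1\ge8$ would force both spaces to have dimension $4$, and $I_1$ to consist of dependent pairs. But a linear space of $3\times2$ matrices of rank at most $1$ has dimension at most $3$. Therefore $\ell(I)+\ell(J)\ge7$.
\end{example}

\end{document}
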